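\documentclass[a4paper,twoside]{amsart}

\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\htop{h_{\mathrm{top}}}
\def\hhom{h_{\mathrm{hom}}}
\def\hper{h^-_{\mathrm{per}}}
\def\hrev{h^-_{\mathrm{rev}}}
\def\hhyp{h^-_{\mathrm{hyp}}}
\def\loc{\mathrm{loc}}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\title[Entropy, homological growth and negative periodic orbits]
{Topological entropy, homological growth and negative periodic orbits on graphs and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Hric and Sousa Ramos proved that the topological entropy of a piecewise monotone graph
map is the maximum of its homological entropy and the growth rate of its periodic points of
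negative type. We extend this formula to all continuous graph maps, with a growth rate that
reduces to theirs in the piecewise monotone case. For $C^{1+\alpha}$ maps of the interval or
the circle we show that it suffices to count repelling points with negative multiplier, and we
show that this fails in class $C^1$. We also prove the formula for every $C^{1+\alpha}$
diffeomorphism of a closed surface, counting saddles with negative unstable eigenvalue. In
particular, every such diffeomorphism of the sphere with positive entropy has exponentially
many saddles of this kind.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Shub's Entropy Conjecture compares the topological entropy $\htop(f)$ of a map with its
{\sf\em homological entropy} $\hhom(f)=\log r(f)$, where $r(f)\geq 1$ is the spectral radius of
the action on real homology. The conjectured inequality $\hhom(f)\leq\htop(f)$ holds for
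$C^\infty$ maps \cite{Y}, and a noninvertible $C^1$ counterexample has recently been announced
\cite{O}. For graph maps and surface homeomorphisms only the first homology group matters, and
the inequality is Manning's theorem \cite{M}. There one can ask a finer question: which orbits
account for the entropy that homology does not see?

Let $G$ be a finite graph. Its {\sf\em vertices} are the points having no neighborhood
homeomorphic to an open interval. A continuous map $f:G\to G$ is {\sf\em piecewise monotone} if
it is injective on each component of the complement of a finite set. Write $\Fix^-(f^n)$ for
the set of fixed points of $f^n$ of {\sf\em negative type}, that is, those which are not
vertices and near which $f^n$ is strictly decreasing. Put
\[
\hper(f)=\limsup_{n\to\infty}\frac1n\log^+\#\Fix^-(f^n).
\]
Extending a result of Milnor and Thurston \cite{MT} on interval maps, Alves, Hric and Sousa
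Ramos \cite{AHS} proved that every piecewise monotone graph map satisfies
\begin{equation}\label{ahs}
\htop(f)=\max\{\hper(f),\hhom(f)\}.
\end{equation}
Their proof uses kneading determinants and needs the finiteness of the set of turning points.
Our aim is to remove this hypothesis and then to pass to dimension two.

Without piecewise monotonicity, a map of zero entropy can have infinitely many fixed points of
negative type. We therefore count as in Bowen's definition of entropy. Two sets $K,K'$ are
{\sf\em $(n,\eta)$-separated} if $\dist(f^iK,f^iK')\geq\eta$ for some $0\leq i<n$. Given
families $\mathcal K_n$ of nonempty sets, let $s_n(\eta)$ be the largest number of pairwise
$(n,\eta)$-separated members of $\mathcal K_n$. The {\sf\em separated growth rate} of these
families is
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log^+s_n(\eta).
\]
It does not depend on the metric and never exceeds $\htop(f)$.

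\begin{definition}
Let $F:G\to G$ be continuous. A fixed point $x$ which is not a vertex is {\sf\em reversed} by
$F$ if every neighborhood of $x$ contains points $u<x<v$ with $F(v)<x<F(u)$. An arc $K$
containing no vertex is {\sf\em reversed} by $F$ if $F(K)=K$ and $F$ exchanges its ends. We
denote by $\hrev(f)$ the separated growth rate of the points and arcs reversed by $f^n$.
\end{definition}

\begin{theorem}\label{t1}
Every continuous graph map $f$ satisfies
\[
\htop(f)=\max\{\hrev(f),\hhom(f)\}.
\]
If $f$ is piecewise monotone, then $\hrev(f)=\hper(f)$.
\end{theorem}

Thus Theorem \ref{t1} contains \eqref{ahs}. For smooth maps the arcs are not needed, and the
formula survives in dimension two.

\begin{definition}
Let $f$ be a smooth map of a manifold of dimension one or two. A point $x\in\Fix(f^n)$ is a
{\sf\em flip point} of $f^n$ if $Df^n(x)$ has an eigenvalue less than $-1$ and, in dimension
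two, the other eigenvalue has modulus less than $1$. We denote by $\hhyp(f)$ the separated
growth rate of the flip points of $f^n$.
\end{definition}

\begin{theorem}\label{t2}
Let $\alpha>0$. Let $f$ be a $C^{1+\alpha}$ map of the compact interval or the circle, or a
$C^{1+\alpha}$ diffeomorphism of a closed surface, orientable or not. Then
\[
\htop(f)=\max\{\hhyp(f),\hhom(f)\}.
\]
More precisely, if $\hhom(f)<\chi<\htop(f)$, there are $N\geq1$ and $\eta>0$ such that, for
every large multiple $n$ of $N$, the map $f^n$ has at least $e^{n\chi}$ pairwise
$(n,\eta)$-separated flip points whose Lyapunov exponents for $f$ lie outside $[-\chi,\chi]$.
\end{theorem}

Since $r(f)$ is an algebraic integer, we obtain

\begin{corollary}
Suppose that $r(f)=1$ or that $\exp\htop(f)$ is not an algebraic integer. Then
$\htop(f)=\hrev(f)$ in Theorem \ref{t1}, and $\htop(f)=\hhyp(f)$ in Theorem \ref{t2}. In
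particular, a $C^{1+\alpha}$ surface diffeomorphism of positive entropy has infinitely many
saddles with negative unstable eigenvalue whenever the surface is the sphere or the
diffeomorphism is isotopic to the identity.
\end{corollary}

Saddles can grow superexponentially in number \cite{Kal}, which is why we count separated ones.
However, for $C^\infty$ interval maps and surface diffeomorphisms and $0<\chi<\htop(f)$,
Burguet \cite{Bu} proved that the number of repelling, respectively saddle, fixed points of
$f^n$ with exponents outside $[-\chi,\chi]$ has upper growth rate $\htop(f)$. Together with
Theorem \ref{t2} this gives a plain count.

\begin{corollary}
Let $f$ be a $C^\infty$ interval map or a $C^\infty$ diffeomorphism of a closed surface, with
$\htop(f)>\hhom(f)$, and let $0<\chi<\htop(f)$. The number of flip points of $f^n$ with
exponents outside $[-\chi,\chi]$ has upper exponential growth rate exactly $\htop(f)$.
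\end{corollary}

The next result shows that the arcs cannot be omitted from Theorem \ref{t1}, that $\alpha=0$ is
not allowed in Theorem \ref{t2}, and that \eqref{ahs} as it stands is false for $C^1$ maps.

\begin{theorem}\label{t3}
There is a $C^1$ map of a compact interval, with entropy at least $\log2$, each of whose
iterates is nondecreasing in a neighborhood of each of its fixed points.
\end{theorem}

The formula cannot be carried to the neighboring classes of maps either. In each of the
following examples $\htop>0=\hhom$.
\begin{itemize}
\item \emph{Surface homeomorphisms.} Rees \cite{Re} constructed a minimal homeomorphism of the
torus with positive entropy. It has no periodic points.
\item \emph{Diffeomorphisms in dimension three.} The product of a sphere diffeomorphism of
positive entropy with an irrational rotation has no periodic points.
\item \emph{Noninvertible $C^\infty$ surface maps.} In polar coordinates
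$(t,\theta)\in[0,\pi]\times\mathbb R/2\pi\mathbb Z$ on the sphere, take
$(t,\theta)\mapsto(\phi(t),2\theta)$. Here $\phi\geq0$ is smooth, vanishes near $0$ and $\pi$,
is nondecreasing on $[0,\pi/2]$, and has maximum $\phi(\pi/2)=\pi/2$. This map has degree zero
and doubles the equator, and no periodic point has a negative eigenvalue.
\end{itemize}
We do not know whether Theorem \ref{t2} holds for $C^1$ surface diffeomorphisms.

Let us compare these results with earlier work. Entropy is approximated by horseshoes, by
Llibre and Misiurewicz \cite{LM} for graph maps and by Katok \cite{K,KM} for $C^{1+\alpha}$
surface diffeomorphisms. We use both theorems. They say nothing about signs, and a horseshoe may
well preserve the orientation of its unstable direction. For $C^\infty$ surface
diffeomorphisms, Liao and Tong \cite{LT} have obtained exact asymptotics for saddles counted
regardless of sign. Asaoka and Shibata \cite{AS} study saddles with positive eigenvalues, which
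every horseshoe contains. The idea that an orientable hyperbolic set should be visible in
homology goes back to Ruelle and Sullivan \cite{RS} and Shub and Williams \cite{SW}, in the
uniformly hyperbolic setting; see also \cite{BF} for homological obstructions to basic sets on
surfaces.

Our proofs use no zeta functions. Homology bounds the \emph{signed} number of times a curve
crosses a horseshoe. If the unsigned number grows faster, there must be a crossing in the
opposite direction. On a graph this is nearly the whole proof. On a surface the new crossing is
only topological, as in \cite{BW}. In class $C^\infty$ one could try to make it transverse with
the dynamical Sard lemma of \cite{BCS}, but that lemma does not apply in low regularity. Instead
we use the left-to-right order of arcs in a rectangle to construct a Bernoulli measure along
which the derivative has exactly the signs of the topological crossings (Proposition
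\ref{p1}). This is the main step of the paper.

By Manning's theorem, both terms of each maximum are at most $\htop(f)$. Hence, in proving the
two formulas, we may fix a number $\chi$ with
\begin{equation}\label{chi}
\hhom(f)<\chi<\htop(f),
\end{equation}
and it is enough to show that the separated growth rate in question is at least $\chi$.

\section{Proof of Theorem \ref{t1}}

\subsection{Passages of both signs}

Let $I$ be an oriented arc with no vertex in its interior. A {\sf\em passage} of a map $g$ over
$I$ is an oriented arc which $g$ maps onto $I$, ends to ends and interior to interior. Its
{\sf\em sign} is $+1$ if the initial point goes to the initial point, and $-1$ otherwise.
Subarcs always carry the induced orientation.

An arc mapped onto $I$ contains a passage over $I$. A passage over $I$ contains a passage of the
same sign over any subarc $I'$: take the first point mapped to the farther end of $I'$, and the
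last point before it mapped to the nearer end. A given arc contains finitely many passages over
$I$, and their interiors are disjoint.

\begin{lemma}\label{l1}
Assume \eqref{chi}. There are an iterate $g=f^N$, an arc $J$ containing no vertex, and pairwise
disjoint passages $J_a\subset\Int J$, $a\in A$, of $g$ over $J$, such that $\#A>e^{N\chi}$ and
both signs occur.
\end{lemma}

\begin{proof}
By \cite[Theorem B]{LM}, there are $F=f^m$, an arc $I$ with no vertex in its interior, and
subarcs $I_1,\dots,I_s$ of $I$ with disjoint interiors, such that $F(I_i)=I$ and
$s>e^{m\chi}$. Number them in order. By induction, each $I_i$ contains at least $s^{n-1}$
passages of $F^n$ over $I$. Passing to an iterate, we may assume that $s\geq5$.

Choose $u\in I_2$ and $v\in I_4$ with $F(u)=F(v)$, and put $\gamma=[u,v]\subset\Int I$. Let
$P_n$ and $Q_n$ be the numbers of positive and negative passages of $F^n$ over $I$ contained in
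$\gamma$. Since $I_3\subset\gamma$, we have $P_n+Q_n\geq s^{n-1}$.

The path $F|\gamma$ is a loop. If $z$ is its homology class, the loop $F^n|\gamma$ has class
$F_*^{n-1}z$. Let $\phi$ be the map from $G$ to the circle which collapses $G\setminus\Int I$ to
a point. The degree of $\phi\circ F^n|\gamma$ differs from $P_n-Q_n$ by at most one. As
$r(F)=r(f)^m<s$, it follows that $|P_n-Q_n|=o(s^n)$.

Take $n$ so large that $P_n,Q_n>0$ and $s^{n-1}>e^{mn\chi}$, and put $N=mn$. Choose an arc
$J\subset\Int I$ with $\gamma\subset\Int J$. In the interior of each of the $P_n+Q_n$ passages,
choose a passage of the same sign over $J$.
\end{proof}

Write $\epsilon(a)$ for the sign of $J_a$, and
$\epsilon(w)=\epsilon(a_0)\cdots\epsilon(a_{n-1})$ for a word $w=a_0\dots a_{n-1}$. Starting
from $J_\emptyset=J$ and the arcs $J_a$, we define arcs $J_w$ such that
\begin{equation}\label{nest}
J_{wb}\subset\Int J_w,\qquad
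J_{aw}\text{ is a passage of $g$ over $J_w$ of sign }\epsilon(a).
\end{equation}
Once the arcs of a given word length are defined, we take for $J_{awb}$ a passage over $J_{wb}$
of sign $\epsilon(a)$ inside $J_{aw}$. Since $g^i(J_w)\subset J_{a_i}$, distinct words of the
same length give disjoint arcs.

Let $w$ have length $n$ and $\epsilon(w)=-1$, and write $J_{w^k}=[u_k,v_k]$. By \eqref{nest},
$g^n$ maps $[u_{k+1},v_{k+1}]$ onto $[u_k,v_k]$, with $g^n(u_{k+1})=v_k$ and
$g^n(v_{k+1})=u_k$. Hence $K_w=\bigcap_kJ_{w^k}$ is a point or an arc reversed by $g^n$. These
sets are pairwise $(nN,\eta)$-separated for $f$, where $\eta$ is the least distance between two
of the arcs $J_a$. Their number is
\[
\tfrac12(\#A)^n(1-\theta^n),\qquad\text{where }
\theta=\frac1{\#A}\sum_{a\in A}\epsilon(a)\text{ and }|\theta|<1.
\]
Thus $\hrev(f)\geq\chi$, which proves the formula.

\subsection{The piecewise monotone case}

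Let $f$ be injective on each component of $G\setminus C$, where $C$ is finite and contains the
vertices. Then $f^n$ is strictly monotone on either side of each fixed point which is not a
vertex. So the points reversed by $f^n$ are exactly those of $\Fix^-(f^n)$.

Consider a family of pairwise $(n,\eta)$-separated sets reversed by $f^n$. For each $i$ their
images under $f^i$ are pairwise disjoint, so at most $n\,\#C$ of them have an image that meets
$C$. On any other arc of the family $f^n$ is a decreasing homeomorphism, and so the arc contains
a point of $\Fix^-(f^n)$. Therefore $s_n(\eta)\leq\#\Fix^-(f^n)+n\,\#C$, and
$\hrev(f)\leq\hper(f)$.

For the converse, fix $m$. Cut $G$ into finitely many closed arcs, called laps, with no vertices
in their interiors and on which $f^m$ is injective. Let $D\geq2$ bound the valences of $G$. For
small $\eta$, every ball of radius $\eta$ meets at most $D$ laps.

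Suppose that the orbits of two distinct points $x,y\in\Fix^-(f^n)$ stay $2\eta$-close, and that
$f^{jm}x$ and $f^{jm}y$ lie in a common lap for each $0\leq j<n/m$. Let $\beta_j$ be the subarc
of that lap between them. If $\eta$ is small, then $f^m(\beta_j)$ and $\beta_{j+1}$ are small
arcs with the same ends, so they coincide. The same argument applies to the last, possibly
shorter, step. Hence $f^n$ maps $\beta_0$ homeomorphically onto itself and fixes its ends. This
is impossible, because $x$ has negative type.

Consequently an $(n,\eta)$-Bowen ball contains at most $D^{\lceil n/m\rceil}$ points of
$\Fix^-(f^n)$. So $\#\Fix^-(f^n)\leq D^{\lceil n/m\rceil}s_n(\eta)$ and
$\hper(f)\leq\hrev(f)+\frac1m\log D$. Letting $m\to\infty$ completes the proof of Theorem
\ref{t1}.

\section{Proof of Theorem \ref{t2}}

Let $M$ be the manifold on which $f$ acts. For a finite set $A$, we write $S$ for the shift on
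$A^{\mathbb Z}$ and $\nu$ for the uniform Bernoulli measure. For a sequence $\omega$, we write
$\omega|n=\omega_0\dots\omega_{n-1}$. The theorem will follow from a closing lemma and the next
statement.

\begin{proposition}\label{p1}
Assume \eqref{chi}. There are an iterate $g=f^N$, pairwise disjoint compact sets
$R_a\subset M$ indexed by a finite set $A$ with $\#A>e^{N\chi}$, a nonconstant function
$\epsilon:A\to\{\pm1\}$, and a measurable map $\xi:A^{\mathbb Z}\to M$ with the following
properties, valid $\nu$-almost everywhere.
\begin{enumerate}
\item[(a)] $\xi(\omega)\in R_{\omega_0}$ and $g(\xi(\omega))=\xi(S\omega)$.
\item[(b)] The Lyapunov exponents of $\xi_*\nu$ for $g$ lie outside $[-N\chi,N\chi]$, and
exactly one of them is positive.
\item[(c)] There is a measurable choice of unit vectors $v(\omega)\in E^u(\xi(\omega))$ such
that $Dg\,v(\omega)$ is a positive multiple of $\epsilon(\omega_0)v(S\omega)$.
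\end{enumerate}
\end{proposition}

Note that (a) implies (b). Indeed, $\xi_*\nu$ is ergodic and has entropy at least $\log\#A$, so
we can apply Ruelle's inequality \cite{Ru} to $g$ and, on a surface, to $g^{-1}$.

In dimension one, take $R_a=J_a$ from Lemma \ref{l1}. The sets $\bigcap_nJ_{\omega|n}$ are
disjoint for distinct one-sided sequences, so all but countably many of them are single points
$\xi(\omega)$. This gives (a). By \eqref{nest}, the difference quotient of $g$ between the ends
of $J_{\omega|n}$ has sign $\epsilon(\omega_0)$. It converges to $g'(\xi(\omega))$, which is
almost surely nonzero by (b). So (c) holds with $v$ the positive unit vector of $J$.

The next two subsections prove the proposition for surfaces.

\subsection{Windows of both signs}

Let $B=[-3,3]\times[-1,1]$ be a rectangle in a chart with coordinates $(x_1,x_2)$. A {\sf\em
crosscut} is an arc which joins the bottom of $B$ to its top, avoids the corners, and otherwise
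lies in $\Int B$. It divides $B$ into a left and a right part. For disjoint crosscuts we write
$c<c'$ if $c$ is to the left of $c'$. The closed region between them is a {\sf\em strip}, and
$c,c'$ are its left and right {\sf\em sides}.

A {\sf\em window} of $g$ is a strip $R\subset\{|x_1|<1\}$ such that $g(R)\subset\Int B$, with
one side mapped into $\{x_1<-1\}$ and the other into $\{x_1>1\}$. Its {\sf\em sign} is $+1$ if
the left side goes to the left, and $-1$ otherwise. This is a covering relation in the sense of
\cite{ZG}; no hyperbolicity is required.

\begin{lemma}\label{l2}
Assume \eqref{chi}. For a suitable $B$, some iterate $g=f^N$ has more than $e^{N\chi}$ pairwise
disjoint windows, among which both signs occur.
\end{lemma}

\begin{proof}
\emph{Step 1: a hyperbolic horseshoe.}
By Katok's theorem \cite{K}, \cite[\S S.5]{KM}, $f$ has a transitive locally maximal hyperbolic
set $\Lambda_0$ with entropy greater than $\chi$. Take a small $B$ centered at a point of
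$\Lambda_0$, with horizontal axis tangent to $E^u$ and vertical axis tangent to $E^s$. By the
equidistribution of periodic points \cite{Bo}, there are arbitrarily large $m$ for which
$[-\frac12,\frac12]^2$ contains $k>e^{m\chi}$ points of $\Lambda_0\cap\Fix(f^m)$.

Put $F=f^m$. For each of these points, consider the points of $B$ that shadow it for $m$ steps
and land in $[-2,2]\times[-1,1]$. By the usual graph transform they form a thin, almost vertical
strip. Its image is a thin, almost horizontal band in $\Int B$ running from $x_1=-2$ to $x_1=2$.
The strips are disjoint by expansivity. We thus have a classical Smale horseshoe $\Lambda$ for
$F$, with windows $R_1,\dots,R_k$.

For a word $w$ of length $n$, the set $R_w=\bigcap_{i<n}F^{-i}R_{w_i}$ is a window of $F^n$
whose sign is the product of the signs of its letters. Its image $H_w=F^nR_w$ is a band as
above. The widths of $R_w$ and $H_w$ tend to zero as $n\to\infty$.

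If both signs occur, we are done. Otherwise replace $F$ by $F^2$, and $m,k$ by $2m,k^2$. Then
all windows are positive, and after relabeling the fixed points $p\in R_1$ and $p'\in R_2$ have
positive eigenvalues. Put $W^u_\loc(p)=\bigcap_nH_{1^n}$ and $W^s_\loc(p')=\bigcap_nR_{2^n}$.
Orient $W^u(p)$ so that it runs from left to right at $p$. This orientation is preserved by $F$.

\emph{Step 2: a negative crossing.}
Let $q\in\Lambda\cap W^u_\loc(p)$, $q\neq p$, be homoclinic to $p$. Let $\gamma$ be the unstable
arc between $p$ and $q$, and close it to a loop $\ell$ by an arc of $W^s(p)$. Let
$q'\in\Lambda\cap W^s_\loc(p')$, $q'\neq p'$, be homoclinic to $p'$. Let $\sigma$ be the stable
arc between $q'$ and $F^2q'$, and close it to a loop $\ell'$ by an arc of $W^u(p')$.

Up to sign, $\ell'$ is homologous to $F^2\ell''-\ell''$, where $\ell''$ is the loop formed by
the stable and unstable arcs between $p'$ and $q'$. The first Stiefel--Whitney class of $M$ is
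$F$-invariant, so $\ell'$ is two-sided. The left-to-right coorientation of $\sigma$ therefore
extends to $\ell'$, and the signed number of crossings with $\ell'$ defines a class in
$H^1(M;\mathbb Z)$. Since $r(F)<k$, the value of this class on $F^n\ell$ is $o(k^n)$.

The invariant manifolds $W^u(p)$ and $W^u(p')$ are disjoint, and so are $W^s(p)$ and $W^s(p')$.
Moreover, the stable part of $F^n\ell$ shrinks to $p\notin\ell'$. Hence, for large $n$, the
loops $F^n\ell$ and $\ell'$ meet only at interior points of $F^n\gamma$ and $\sigma$, and away
from the unstable part of $\ell'$.

Both $\gamma$ and $\sigma$ contain points of $\Lambda$ in their interiors, namely $F^{-1}q$ and
$Fq'$. So $\gamma$ crosses some $R_u$ completely, and $\sigma$ crosses some $H_{u'}$ completely.
Each word of length $n$ beginning with $u$ and ending with $u'$ gives a transverse crossing of
$\sigma$ by $F^n\gamma$ from left to right. There are $k^{n-|u|-|u'|}$ such words.

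Cover $F^n\gamma\cap\sigma$ by finitely many disjoint subarcs of $F^n\gamma$ which lie in a thin
collar of $\sigma$ inside $R_2$ and have their ends off $\sigma$. Do this so that each of the
transverse crossings just found is the only intersection in its subarc. Each subarc contributes
$+1$, $0$ or $-1$ to the signed number of crossings, according to the sides on which its ends
lie. Since the total is $o(k^n)$, for large $n$ some subarc $\beta$ contributes $-1$. Fix such
an $n$. Then $\beta\subset F^n\gamma\cap R_2$ begins to the right of $W^s_\loc(p')$ and ends to
its left.

\emph{Step 3: a negative window.}
For large $j$, the arc $\beta$ contains a subarc running inside $R_{2^j}$ from its right side to
its left side. The image $\beta_1$ of this subarc under $F^j$ runs in $\Int B$ from $x_1=2$ to
$x_1=-2$. With $n_0=n+j$, the arc $\beta_0=F^{-n_0}\beta_1\subset\gamma$ runs from left to
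right.

Let $Q_i$ be the part of $H_{1^i}$ between the vertical lines through the ends of $\beta_0$. As
$i\to\infty$, $Q_i$ converges to $\beta_0$, and its vertical sides converge to the ends of
$\beta_0$. So for large $i$ the strip $F^{-i}Q_i\subset R_1$ is a negative window of
$F^{i+n_0}$. It is disjoint from the positive windows $R_w$ with $|w|=i+n_0$ and $w_0\neq1$.
There are at least $\frac12k^{i+n_0}$ of these, which exceeds $e^{m(i+n_0)\chi}$ for large $i$.
\end{proof}

\subsection{From windows to a Bernoulli measure}

From now on $R_a$, $a\in A$, are the windows of $g$ given by Lemma \ref{l2}, and $\epsilon(a)$
are their signs.

Let $c\subset\{|x_1|\leq1\}$ be a crosscut. The compact set $R_a\cap g^{-1}c$ separates the two
sides of $R_a$. By a standard fact of plane topology, one of its components joins the bottom to
the top. This component is a subarc of $g^{-1}c$, so it contains a crosscut. The crosscuts
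contained in the arc $g^{-1}c$ have disjoint interiors and diameters bounded below, so there are
finitely many. Among those lying in $R_a$, let $T_ac$ be one whose bottom end is leftmost. Then
\begin{equation}\label{mono}
c<c'\quad\Longrightarrow\quad
\begin{cases}
T_ac<T_ac'&\text{if }\epsilon(a)=+1,\\
T_ac'<T_ac&\text{if }\epsilon(a)=-1.
\end{cases}
\end{equation}
Indeed, $T_ac$ and $T_ac'$ are disjoint. If $\epsilon(a)=+1$, consider the strip between the
left side of $R_a$ and $T_ac'$. Its two sides are mapped to opposite sides of $c$, so it
contains a crosscut lying in $g^{-1}c$. Hence $T_ac<T_ac'$. If $\epsilon(a)=-1$, exchange the
roles of $c$ and $c'$.

Put $c^\pm=\{\pm1\}\times[-1,1]$. For $w=a_0\dots a_{n-1}$, let $V_w\subset R_{a_0}$ be the
strip between the crosscuts $T_{a_0}\cdots T_{a_{n-1}}c^\pm$. The following facts are
consequences of \eqref{mono}.
\begin{itemize}
\item The strips $V_{wb}$, $b\in A$, are disjoint and lie strictly between the sides of $V_w$.
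\item $g$ maps the sides of $V_{aw}$ into the sides of $V_w$. It preserves left and right if
$\epsilon(a)=+1$ and exchanges them if $\epsilon(a)=-1$.
\end{itemize}

For $\omega\in A^{\mathbb Z}$ put $V_\omega=\bigcap_nV_{\omega|n}$. These nonempty compact sets
are disjoint for distinct futures $(\omega_i)_{i\geq0}$, so only countably many of them have
interior points. Call $\omega$ {\sf\em thin} if $V_{S^i\omega}$ has empty interior for all
$i\in\mathbb Z$. Almost every $\omega$ is thin.

If $\omega$ is thin, every connected neighborhood in $B$ of a point of $V_\omega$ meets a side
of $V_{\omega|n}$ for all large $n$. Therefore $g(V_\omega)\subset V_{S\omega}$.

Let $X$ be the set of points $x$ for which there is an $\omega$ with $g^ix\in V_{S^i\omega}$ for
all $i\in\mathbb Z$. It is a compact invariant subset of $\Int B$. The sequence $\omega=\pi(x)$
is the itinerary of $x$ through the windows, and $\pi$ is continuous. For thin $\omega$, the
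sets $g^nV_{S^{-n}\omega}$ are nested and their intersection is $\pi^{-1}(\omega)$. So $\pi$ is
onto, and there is an ergodic measure $\mu$ on $X$ with $\pi_*\mu=\nu$.

This measure has positive entropy, so it is hyperbolic of saddle type. By Pesin theory
\cite{BP,KM}, almost every $x$ has a stable manifold $W^s(x)$. It is an injectively immersed
$C^1$ line tangent to $E^s(x)$, and the forward images of its compact subarcs have diameters
tending to zero.

\begin{lemma}\label{l3}
For $\mu$-almost every $x$, the curve $W^s(x)$ contains a crosscut $\sigma(x)$ such that
$x\in\sigma(x)\subset V_{\pi(x)}$.
\end{lemma}

\begin{proof}
Write $\omega=\pi(x)$, and assume that $\omega$ is thin. First we show that
\begin{equation}\label{inside}
\text{every arc $Y\subset W^s(x)\cap B$ containing $x$ lies in $V_\omega$.}
\end{equation}
Otherwise $Y$ meets a side of $V_{\omega|n}$ for all large $n$, and so $g^nY$ meets
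$c^-\cup c^+$. It also contains $g^nx$, which lies in a window. This contradicts the fact that
$g^nY$ shrinks.

The point $x$ divides $W^s(x)$ into two closed branches. Call a branch {\sf\em trapped} if it
lies in $\Int B$. By \eqref{inside}, a trapped branch lies in $V_\omega\subset R_{\omega_0}$, so
its image is trapped. The number of trapped branches is thus nondecreasing along orbits, and
hence constant along almost every orbit. So, almost surely, all backward images of a trapped
branch are trapped as well. Applying \eqref{inside} to every image, we see that a trapped branch
lies in $X$ and that $\pi$ is constant on it.

Suppose that trapped branches occur with positive probability. Let $\delta$ be the least
distance between two windows. Inside a Pesin block we can find a set $E$ of positive measure and
a small coordinate box such that, for all $y\in E$:
\begin{itemize}
\item $W^u_\loc(y)$ and $W^s_\loc(y)$ are an almost horizontal and an almost vertical graph
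across the box;
\item $d(g^{-n}y,g^{-n}z)<\delta/2$ for all $z\in W^u_\loc(y)$ and $n\geq0$;
\item the upward branch of $W^s(y)$ is trapped, and $\pi$ is constant on it.
\end{itemize}
For the last item we reflect the box if necessary.

Let $x,y\in E$. If their unstable graphs meet, their backward orbits stay $\delta$-close, and so
$\pi(x)$ and $\pi(y)$ have the same past. Otherwise one graph, say that of $y$, lies above the
other. It then meets the upward branch of $W^s(x)$ at a point $z$. We have $\pi(z)=\pi(x)$, and
the backward orbits of $z$ and $y$ stay $\delta/2$-close. Again $\pi(x)$ and $\pi(y)$ have the
same past. So all points of $E$ have the same past, which is impossible because $\nu$ gives each
past measure zero.

Hence, almost surely, both branches reach $\partial B$. Let $\sigma(x)$ be the arc between the
first points where they do so. By \eqref{inside} it lies in $V_\omega$, so each of its ends is on
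the top or the bottom of $B$. Suppose that both ends lie on the same edge. Then $\sigma(x)$ cuts
off a disk from $B$. The sides of $V_{\omega|n}$ avoid $\sigma(x)$ and reach the opposite edge,
so they avoid this disk. The disk then lies in $V_\omega$, contrary to thinness. Therefore
$\sigma(x)$ is a crosscut.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1} for surfaces]
Let $x$ and $y$ be as in Lemma \ref{l3}, with the same thin itinerary $\omega$. If $\sigma(x)$
and $\sigma(y)$ were disjoint, the strip between them would lie in $V_\omega$. So they meet, and
$d(g^nx,g^ny)\to0$.

Thus the relatively independent joining of $\mu$ with itself over $\nu$ is an invariant measure
carried by forward asymptotic pairs. By Poincar\'e recurrence it is carried by the diagonal.
This means that the conditional measures of $\mu$ on the fibers of $\pi$ are point masses. We
call their atoms $\xi(\omega)$. This proves (a), and hence (b).

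For $x=\xi(\omega)$, let $v(\omega)$ be the unit vector of $E^u(x)$ which points to the right of
$\sigma(x)$. It depends measurably on $\omega$. The diffeomorphism $g$ maps a neighborhood of
$x$ in $\sigma(x)$ onto a neighborhood of $gx$ in $\sigma(gx)$. Hence it maps a small half-disk
$\Delta$ at $x$, on the right of $\sigma(x)$, entirely to one side of $\sigma(gx)$. We must
determine which side.

By thinness, $\Delta$ contains a point outside $V_{\omega|n}$ for some $n\geq2$. This point is
to the right of $\sigma(x)\subset V_{\omega|n}$, and so it is to the right of $V_{\omega|n}$.
Joining it to $x$ within $\Delta$, we find a point $y\in\Delta$ on the right side of
$V_{\omega|n}$. Now $gy$ lies on the right side of $V_{(S\omega)|(n-1)}$ if
$\epsilon(\omega_0)=+1$, and on its left side if $\epsilon(\omega_0)=-1$. The crosscut
$\sigma(gx)$ lies strictly between these two sides. So $g\Delta$ is to the right of
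$\sigma(gx)$ exactly when $\epsilon(\omega_0)=+1$. Since $E^u$ is invariant and transverse to
$E^s$, this proves (c).
\end{proof}

\subsection{Closing orbits with a prescribed sign}

We keep the notation of Proposition \ref{p1}, in either dimension. The next lemma is Katok's
closing lemma with the sign recorded.

\begin{lemma}\label{l4}
For every $\eta>0$ there is a set $E\subset A^{\mathbb Z}$ of positive measure with the
following property. For all large $n$ and all $\omega\in E\cap S^{-n}E$, there is a point
$z\in\Fix(g^n)$ such that
\begin{itemize}
\item $d(g^iz,g^i\xi(\omega))<\eta$ for $0\leq i<n$;
\item the exponents of $z$ for $g$ lie outside $[-N\chi,N\chi]$;
\item $Dg^n(z)$ has exactly one expanding eigenvalue, and its sign is $\epsilon(\omega|n)$.
\end{itemize}
\end{lemma}

\begin{proof}
On a surface, use Pesin charts \cite[\S S.3]{KM} of diameter less than $\eta$. Center them at
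the points $\xi(\omega)$, with the first axis positively tangent to $v(\omega)$ and the second
tangent to $E^s$. In these charts $g$ is as $C^1$-close as we wish to a diagonal linear map. By
(c), the first entry of this map has sign $\epsilon(\omega_0)$. By (b), the modulus of the first
entry and the inverse modulus of the second exceed $e^{N\chi}$ by a fixed margin.

Choose $E$ of positive measure on which the sizes of the charts are bounded below and the charts
are sufficiently $C^1$-close to one another. For $\omega\in E\cap S^{-n}E$, the closing lemma
\cite[\S3]{K}, \cite[\S S.4]{KM} gives $z\in\Fix(g^n)$ with $g^iz$ in the chart of $S^i\omega$
for $0\leq i\leq n$. In these charts $Dg^n(z)$ is a product of $n$ matrices, the last of which
includes the change from the chart of $S^n\omega$ to that of $\omega$. The $i$th matrix,
$0\leq i<n$, maps the half-cone $\{|t_2|\leq t_1\}$ into $\epsilon(\omega_i)$ times itself and
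expands it by more than $e^{N\chi}$, in the maximum norm. Its inverse preserves and expands the
vertical cone in the same way. The assertions follow.

In dimension one we may assume $\alpha\leq1$. Fix $\lambda$ strictly between $N\chi$ and the
exponent of $\xi_*\nu$, and put $x_k=\xi(S^{-k}\omega)$. By the ergodic theorem, there are $C$
and a set $E_0$ of positive measure on which
\[
|(g^k)'(x_k)|\geq C^{-1}e^{k\lambda},\qquad |g'(x_k)|\geq C^{-1}e^{-k\alpha\lambda/2}
\qquad(k\geq1).
\]
Within distance $2C\rho e^{-k\lambda}$ of $x_k$, the relative oscillation of $g'$ is
$O(\rho^\alpha e^{-k\alpha\lambda/2})$. The sum of these bounds over $k$ is small when $\rho$ is
small. By induction on $k$, the inverse branch of $g^k$ taking $x_0$ to $x_k$ is then defined on
the $\rho$-neighborhood of $x_0$, and its derivative has modulus at most $2Ce^{-k\lambda}$.

Take $\rho$ so small that also $4C\rho<\eta$. Choose $E\subset E_0$ of positive measure such
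that $\xi(E)$ has diameter less than $\rho/2$. For $\omega\in E\cap S^{-n}E$ and large $n$, the
branch taking $\xi(S^n\omega)$ to $\xi(\omega)$ is a contraction of its domain into itself. Its
fixed point $z$ has the required properties, because $(g^n)'(z)$ has the sign of
$(g^n)'(\xi(\omega))$.
\end{proof}

We can now finish the proof of Theorem \ref{t2}. Apply Lemma \ref{l4} with $\eta$ equal to one
third of the least distance between two of the sets $R_a$. As $n\to\infty$,
\[
\nu(E\cap S^{-n}E)\to\nu(E)^2,\qquad
\int_{E\cap S^{-n}E}\epsilon(\omega|n)\,d\nu\to0.
\]
For the second limit, approximate $E$ by a set depending on finitely many coordinates. All but a
bounded number of the factors of $\epsilon(\omega|n)$ are then independent of the rest of the
integrand. Each of them has mean of modulus less than one, because $\epsilon$ is not constant.

So the set of $\omega\in E\cap S^{-n}E$ with $\epsilon(\omega|n)=-1$ has measure tending to
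$\frac12\nu(E)^2$. For large $n$ it meets at least $\frac13\nu(E)^2(\#A)^n>e^{nN\chi}$ cylinders
of length $n$. Each of these cylinders yields a flip point of $f^{nN}$ whose exponents for $f$
lie outside $[-\chi,\chi]$. By the choice of $\eta$, these points are pairwise
$(nN,\eta)$-separated. This proves Theorem \ref{t2}.

\section{Proof of Theorem \ref{t3}}

We blow up the tent map in the manner of Denjoy. The derivative will be small at one point of
every long periodic orbit, which leaves room to flatten the map there.

Let $\Sigma=\{0,1\}^{\mathbb N}$, with shift $S$. By Lemma \ref{l5} in the Appendix, there are
clopen sets $\Sigma=U_0\supset U_1\supset\cdots$ such that
\begin{enumerate}
\item[(i)] each $U_k$ meets all but finitely many periodic orbits;
\item[(ii)] an orbit segment of length $n$ visits $U_k$ at most $(2/3)^kn+3$ times.
\end{enumerate}
Put $\kappa(\omega)=\sup\{k:\omega\in U_k\}$, $\psi=2^{10-\kappa}$ and
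$\psi_K=2^{10-\min\{\kappa,K\}}$. The functions $\psi_K$ are continuous and decrease uniformly
to $\psi$. By (ii),
\begin{equation}\label{prod}
\prod_{i<d}\psi_K(S^i\omega)\geq2^{8d-3K}.
\end{equation}

\subsection{The inserted intervals}

Let $\tau(y)=1-|2y-1|$ on $[0,1]$. Let $\omega(y)\in\Sigma$ be the itinerary of $y$ with respect
to $[0,\frac12]$ and $]\frac12,1]$. In each periodic orbit of $\tau$ of negative type, choose a
point at which $\kappa(\omega(y))$ is largest, and call it a {\sf\em root}. We also call
$\frac12$ a root, and assign it the period $0$. Let $Z$ be the countable dense set of points
whose orbits reach a root. For $y\in Z$, let $d=d(y)$ be the first time this happens, and let
$n=n(y)$ be the least period of that root.

Give a root the length $l(y)=2^{-5n}$. For the other points of $Z$, put
\[
\lambda(y)=\psi_{d+n}(\omega(y)),\qquad l(y)=l(\tau y)/\lambda(y).
\]
By \eqref{prod} with $K=d+n$, we have $l(y)\leq2^{-2n-5d}$. At most $2^{n+d}$ points have given
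values of $n$ and $d$, so $L=\sum_{y\in Z}l(y)$ is finite.

For a periodic root, put $\lambda(y)=l(\tau y)/l(y)$. Since $d(\tau y)=n-1$, we get
$\lambda(y)\leq2^{5-2n}$. By (i), $\psi(\omega(y))$ also tends to zero along the periodic roots.
Consequently
\begin{equation}\label{slope}
\lambda(y)-\psi(\omega(y))\to0
\end{equation}
along any enumeration of $Z\setminus\{\frac12\}$.

Replace each $y\in Z$ by a closed interval $I_y$ of length $l(y)$. This gives the interval
$[0,L]$, in which the $I_y$ have full measure. Let $Y$ be the complement of their interiors. The
itinerary defines a continuous map $Y\to\Sigma$ if the ends of $I_y$ are given the one-sided
limits $\omega(y\pm)$.

\subsection{The map}

On $Y$, define $D$ as $\psi$ of the itinerary. The values of $D$ at the ends of $I_y$ differ
from $\psi(\omega(y))$ by quantities tending to zero. By \eqref{slope}, we can extend $D$ over
each $I_y$, $y\neq\frac12$, as a continuous nonnegative function with mean $\lambda(y)$, in such
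a way that
\begin{equation}\label{osc}
\sup_{I_y}|D-\psi(\omega(y))|\to0.
\end{equation}
Then $D$ is continuous on $[0,L]\setminus\Int I_{1/2}$. Put $g(t)=\int_0^tD$ to the left of
$I_{1/2}$, and $g(t)=\int_t^LD$ to its right. Summing lengths shows that $g$ maps each of these
two parts monotonically onto $[0,L]$, and maps $I_y$ onto $I_{\tau y}$.

For a periodic root $y$, of period $n$, we choose $D$ on $I_y$ more carefully. The monotone map
$g^{n-1}:I_{\tau y}\to I_y$ does not depend on this choice. Let $a:I_y\to I_{\tau y}$ be the
affine bijection having the orientation of $\tau$ at $y$. Then $g^{n-1}\circ a$ exchanges the
ends of $I_y$, so it has an interior fixed point $z_y$. We take $D$ to vanish near $z_y$, to have
mean $\lambda(y)$ on each side of $z_y$, and to be at most $2\lambda(y)$ plus the larger of its
two end values. This bound tends to zero along the roots, so \eqref{osc} still holds. Now
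$g(z_y)=a(z_y)$. Hence $g^n(z_y)=z_y$, and $g$ is constant near $z_y$.

Finally, extend $g$ to a $C^1$ map of $[-1,L+1]$ which sends $I_{1/2}$ into $[L,L+1]$, sends
$[L,L+1]$ and $[-1,0]$ into $[-1,0]$, and is nondecreasing on $[-1,0]$. Two disjoint subintervals
of $[0,L]$ are mapped onto $[0,L]$, so $\htop(g)\geq\log2$.

Let $g^j(x)=x$. If $x\in[-1,0]$, then $x$ is fixed and $g^j$ is nondecreasing near $x$.
Otherwise the orbit of $x$ stays in $]0,L[\,\setminus I_{1/2}$. If it visits the right part an
even number of times in $j$ steps, then again $g^j$ is nondecreasing near $x$. If the number is
odd, the orbit lies over a periodic orbit of $\tau$ of negative type, and so it meets $I_y$ for a
periodic root $y$. On $I_y$ the map $g^j$ is nonincreasing, so $z_y$ is its only fixed point
there. The orbit of $x$ thus contains $z_y$, and $g^j$ is constant near $x$. This proves Theorem
\ref{t3}.

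\section*{Appendix (Nested markers)}

The following is a nested, one-sided variant of Krieger's marker lemma \cite{Kr}.

\begin{lemma}\label{l5}
There are clopen sets $\Sigma=U_0\supset U_1\supset\cdots$ satisfying {\rm(i)} and {\rm(ii)}.
\end{lemma}

\begin{proof}
Suppose that $U_k$ has been constructed, and fix an integer $m\geq6(3/2)^k$. Write $[p]_j$ for
the cylinder given by the first $j$ symbols of $p$. Choose $j$ so large that the cylinders
$[p]_{j-m}$, where $p$ ranges over the points of $U_k$ of period at most $m$, are disjoint and
lie in $U_k$. Remove the smaller cylinders $[p]_j$ from $U_k$, and call the remaining clopen set
$U'$.

A point of $[p]_j$ other than $p$ has an iterate in $[p]_{j-m}\setminus[p]_j\subset U'$, as one
sees by shifting repeatedly by the period of $p$. So $U'$ meets all but finitely many periodic
orbits.

The compact set $U'$ contains no point of period at most $m$. It can therefore be partitioned
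into cylinders $C_1,\dots,C_r$ with $C_t\cap S^{-i}C_t=\emptyset$ for $1\leq i\leq m$. The
{\sf\em index} of a point of $C_t$ is $t$. The {\sf\em successor} of a point of $U'$ is its first
return to $U'$, provided this occurs within $m$ steps. A point and its successor have different
indices. Call a point {\sf\em rising} if it has a successor of larger index.

Let $U_{k+1}$ consist of the points of $U'$ without a successor, together with the rising points
whose successor is not rising. This set is clopen.

Consider a periodic orbit which meets $U'$. Either one of its visits has no successor, or its
indices change at every visit and repeat cyclically. In the second case some rising visit is
followed by one that is not rising. In both cases the orbit meets $U_{k+1}$, which proves (i).

Visits of the first kind to $U_{k+1}$ are more than $m$ steps apart. Visits of the second kind
are never consecutive visits to $U'$. So a segment of length $n$ visits $U_{k+1}$ at most
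\[
\Bigl(\frac nm+1\Bigr)+\frac12\Bigl(\Bigl(\frac23\Bigr)^kn+4\Bigr)
\leq\Bigl(\frac23\Bigr)^{k+1}n+3
\]
times, which proves (ii).
\end{proof}

\begin{thebibliography}{AHS}

\bibitem[AHS]{AHS} J.~F.~Alves, R.~Hric and J.~Sousa Ramos, \emph{Topological entropy,
homological growth and zeta functions on graphs}, Nonlinearity 18 (2005); arXiv:math/0405394.

\bibitem[AS]{AS} M.~Asaoka and T.~Shibata, \emph{Positive hyperbolic periodic orbits for
area-preserving maps and Reeb flows}, arXiv:2608.26508.

\bibitem[BP]{BP} L.~Barreira and Ya.~Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge
University Press, 2007.

\bibitem[BF]{BF} P.~Blanchard and J.~Franks, \emph{An obstruction to the existence of certain
dynamics in surface diffeomorphisms}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[Bo]{Bo} R.~Bowen, \emph{Periodic points and measures for Axiom A diffeomorphisms},
Trans. Amer. Math. Soc. 154 (1971).

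\bibitem[Bu]{Bu} D.~Burguet, \emph{Periodic expansiveness of smooth surface diffeomorphisms and
applications}, J. Eur. Math. Soc. 22 (2020); arXiv:1705.08832.

\bibitem[BW]{BW} K.~Burns and H.~Weiss, \emph{A geometric criterion for positive topological
entropy}, Comm. Math. Phys. 172 (1995).

\bibitem[BCS]{BCS} J.~Buzzi, S.~Crovisier and O.~Sarig, \emph{Measures of maximal entropy for
surface diffeomorphisms}, Ann. of Math. 195 (2022).

\bibitem[Kal]{Kal} V.~Kaloshin, \emph{Generic diffeomorphisms with superexponential growth of
number of periodic orbits}, Comm. Math. Phys. 211 (2000).

\bibitem[K]{K} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).

\bibitem[KM]{KM} A.~Katok and L.~Mendoza, \emph{Dynamical systems with nonuniformly hyperbolic
behavior}, supplement to A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of
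Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[Kr]{Kr} W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic
Theory Dynam. Systems 2 (1982).

\bibitem[LT]{LT} G.~Liao and Y.~Tong, \emph{Periodic orbit asymptotics and dynamical zeta
functions for smooth surface diffeomorphisms}, arXiv:2611.30294.

\bibitem[LM]{LM} J.~Llibre and M.~Misiurewicz, \emph{Horseshoes, entropy and periods for graph
maps}, Topology 32 (1993).

\bibitem[M]{M} A.~Manning, \emph{Topological entropy and the first homology group}, in Lecture
Notes in Math. 468, Springer, 1975.

\bibitem[MT]{MT} J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, in Lecture
Notes in Math. 1342, Springer, 1988.

\bibitem[O]{O} OpenAI, \emph{A $C^1$ counterexample to the Entropy Conjecture}, preprint, 2026,
github.com/openai/math.

\bibitem[Re]{Re} M.~Rees, \emph{A minimal positive entropy homeomorphism of the 2-torus},
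J. London Math. Soc. 23 (1981).

\bibitem[Ru]{Ru} D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol.
Soc. Brasil. Mat. 9 (1978).

\bibitem[RS]{RS} D.~Ruelle and D.~Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology
14 (1975).

\bibitem[SW]{SW} M.~Shub and R.~F.~Williams, \emph{Entropy and stability}, Topology 14 (1975).

\bibitem[Y]{Y} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).

\bibitem[ZG]{ZG} P.~Zgliczy\'nski and M.~Gidea, \emph{Covering relations for multidimensional
dynamical systems}, J. Differential Equations 202 (2004).

\end{thebibliography}

\end{document}
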